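# Exchange dephasing of electron spins in an undoped quantum well beyond the golden rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reexamine the dephasing of electron spins by electron-hole spin exchange (EHSE) in a quantum well in the Voigt configuration. Existing kinetic theories give a rate that is regular at zero field and to which spin-conserving scattering adds nothing. We show that both properties fail when the hole spin is long lived. To second order in the exchange, to all orders in the Coulomb interaction and at any degeneracy, the dephasing kernel obeys an exact variational principle. It implies that the field-averaged relaxation rate grows at least as $A\ln(1/\Omega)$ at small Larmor frequency $\Omega$, with $A$ inversely proportional to the diffusion constant of an electron-hole spin pair. The bound is attained in the kinetic theory of Coulomb collisions, where the Faraday beats also acquire a field-independent blue shift $\pi A/4$. In a disordered degenerate plasma the Pauli-blocked $T^2$ rate is replaced by a parametrically larger $T\ln(T/\Omega)$ rate, which we obtain in closed form.

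## I. INTRODUCTION

Time-resolved Faraday rotation (FR) follows the precession of optically injected electron spins long after the optical coherence has gone. In undoped ZnSe/ZnCdSe quantum wells the beats survive for tens of picoseconds, and in $n$-doped wells for nanoseconds [1]. This contrast points to the holes as the source of dephasing.

The exchange mechanism was proposed by Bir, Aronov and Pikus [2,3], and its golden-rule rate in quantum wells was computed by Maialle [4]. Wu and Metiu [5] included it, together with Coulomb scattering, in kinetic Bloch equations. They concluded that Coulomb scattering does not contribute to spin dephasing, that EHSE does, and that both lower the beat frequency. It was later understood that Coulomb scattering matters once the precession frequency depends on momentum [6], but the exchange rate itself has remained a Markovian collision integral [7]. In the fully microscopic treatment of Zhou and Wu [8], this rate is strongly suppressed by Pauli blocking at low temperature and is independent of the impurity density.

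A Markovian collision integral assumes that an electron never meets the same hole twice. Diffusive motion was considered for bulk crystals [3], where returns are rare, but in two dimensions diffusion is recurrent. The resulting logarithm is known in the nuclear relaxation of classical two-dimensional fluids [9], and for independent carriers diffusing through static random fields [10,11]. The closest work is that of Shmakov, Dmitriev and Kachorovskii [10], who found a logarithmic rate and an accompanying frequency shift for noninteracting electrons in a diluted magnetic well. Jacoby *et al.* [12] recently bounded the ultimate decay of a single spin coupled to a diffusive random circuit. None of these works treats an interacting plasma in which both spin species move.

In this paper we treat that plasma. We derive an exact variational formula for the EHSE kernel and use it to bound the dephasing from below without expanding in the Coulomb interaction. The projection on products of conserved densities is borrowed from mode-coupling theory [13], and the use of trial functions from resolvent bounds for stochastic lattice gases [14]. Here the two are combined for a quantum Hamiltonian, so that no other process can cancel the logarithm. We then determine its coefficient in three regimes. The outcome is that spin-conserving scattering, although it cannot dephase the spin alone, controls the low-field exchange dephasing.

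Section II sets up the model and the kinetic equations. Section III contains the results, and Sec. IV discusses their range of validity.

## II. MODEL AND KINETIC EQUATIONS

### A. Model and Hamiltonian

The well is grown along $z$ and the field $B$ points along $x$. With $\hbar=k_B=1$ and $\Omega=g\mu_BB>0$,

$$
H=H_0+\Omega S^x+\int d^2r\,d^2R\;U(\mathbf r-\mathbf R)\,s^z(\mathbf r)\,j(\mathbf R). \tag{1}
$$

Here $\mathbf s$ is the electron spin density, and $j$ is the density of $+3/2$ heavy holes minus that of $-3/2$ heavy holes. Their integrals are $\mathbf S$ and $J$. The last term is the "direct" EHSE that dominates in Ref. [5], with the factor $3/2$ absorbed in the short-ranged function $U$. As in that work, the field acts neither on the hole spin nor on the orbital motion.

$H_0$ contains the kinetic energies, all Coulomb interactions, and any impurities and phonons. It is spin independent, and it is real in the basis of positions and spin projections along $z$.

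We consider times between thermalization and recombination. The plasma is then in equilibrium at a carrier temperature $T\gg\Omega$, apart from a small spin polarization. For Hermitian operators we use the Kubo product per unit area,

$$
(X|Y)=\frac{T}{L^2}\int_0^{1/T}dy\,\big\langle e^{yH_0}Xe^{-yH_0}Y\big\rangle , \tag{2}
$$

which includes the impurity average. The spin susceptibilities are given by $T\chi_e=(S^x|S^x)$ and $T\chi_h=(J|J)$. For nondegenerate holes $T\chi_h=n_h$, and for an ideal degenerate hole gas $\chi_h=m_h/\pi$. We write $\int_q=\int d^2q/(2\pi)^2$, and take $L\to\infty$ before any low-frequency limit.

### B. Kinetic equations

The Heisenberg equations following from Eq. (1) are

$$
\dot S^z=\Omega S^y,\qquad \dot S^y=-\Omega S^z+N,\qquad N=\int d^2r\,d^2R\;U(\mathbf r-\mathbf R)\,s^x(\mathbf r)j(\mathbf R). \tag{3}
$$

Mori's projection [15] on $S^y$ and $S^z$ gives, to linear order in the polarization,

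$$
\frac{d\langle S^z\rangle}{dt}=\Omega\langle S^y\rangle,\qquad
\frac{d\langle S^y\rangle}{dt}=-\Omega\langle S^z\rangle-\int_0^tK(t-t')\langle S^y(t')\rangle\,dt' . \tag{4}
$$

To second order in $U$, the order used in Refs. [2,4,5,8],

$$
K(t)=\frac{(N|N(t))}{T\chi_e}. \tag{5}
$$

Since $N$ commutes with $S^x$, it evolves with $H_0$ alone. We have set $\Omega=0$ in the thermal averages and ignored the static renormalization of $g$. These corrections move the poles below by $O(U^2\Omega)$, which vanishes at low field.

No approximation has been made in $H_0$. The golden rule amounts to evaluating $K$ for free carriers and replacing its Laplace transform $\hat K(\lambda)$ by a constant $\Gamma_{\rm GR}$.

### C. Faraday rotation angle

Apart from a constant due to the conserved hole spin, the FR angle is proportional to $\langle S^z\rangle$. For an initial polarization along $z$, Eq. (4) gives

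$$
\hat\Theta_F(\lambda)\propto\frac{\lambda+\hat K(\lambda)}{\lambda^2+\lambda\hat K(\lambda)+\Omega^2}. \tag{6}
$$

Let $\Gamma(\Omega)=\mathrm{Re}\,\hat K(i\Omega)\ge0$. When $|\hat K|\ll\Omega$ the pole lies at $\lambda=i\Omega-\hat K(i\Omega)/2$. The dephasing rate and the beat frequency are therefore

$$
\frac1{T_2}=\frac{\Gamma(\Omega)}2,\qquad \omega_b=\Omega-\tfrac12\,\mathrm{Im}\,\hat K(i\Omega). \tag{7}
$$

For real $\lambda>0$, $\hat K$ is an average of the rate over magnetic fields,

$$
\hat K(\lambda)=\frac2\pi\int_0^\infty\frac{\lambda\,\Gamma(\Omega)}{\lambda^2+\Omega^2}\,d\Omega . \tag{8}
$$

A constant kernel $\hat K=\Gamma$ gives $\omega_b=(\Omega^2-\Gamma^2/4)^{1/2}$, a form familiar from excitons [16]. It accounts qualitatively for the exchange red shift and the loss of beats at low field seen in Ref. [5]. This red shift is of order $U^4/\Omega$.

## III. ANALYTICAL RESULTS

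### A. Coulomb scattering

For $U=0$, Eq. (3) describes undamped precession at exactly $\Omega$ in any state. This is Larmor's theorem [17]. It confirms the absence of purely Coulombic dephasing, but it also excludes the Coulomb red shift reported in Ref. [5]. Indeed, the Fock terms of the kinetic equations there cancel on summation over momentum. The Coulomb interaction can act on the total spin only through $K$.

### B. EHSE to all orders in the Coulomb interaction

For a real function $\phi$ we introduce the pair operator

$$
F_\phi=\int d^2r\,d^2R\;\phi(\mathbf r-\mathbf R)\,s^x(\mathbf r)j(\mathbf R). \tag{9}
$$

The torque is $N=F_U$. A constant $\phi$ gives $S^xJ$, which commutes with $H_0$. The torque thus belongs to a family that also contains arbitrarily slow operators.

Let $P$ be the orthogonal projector on this family, and let $Q=1-P$. The generator $\mathcal LX=i[H_0,X]$ is antisymmetric in the product (2). Complex conjugation preserves that product, leaves each $F_\phi$ unchanged, and anticommutes with $\mathcal L$. Hence $\dot F_\phi=\mathcal LF_\phi$ is odd under conjugation, and $P\mathcal LP=0$.

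Take $\lambda>0$ and write $(\lambda-\mathcal L)^{-1}N=X+Y$ with $X=PX$ and $Y=QY$. The $Q$ component of this equation gives $Y=(\lambda-\mathcal L_Q)^{-1}\dot X$, where $\mathcal L_Q=Q\mathcal LQ$. The $P$ component then reads $(\lambda+M_\lambda)X=N$, with

$$
(F_\phi|M_\lambda F_{\phi'})=\big(\dot F_\phi\big|(\lambda-\mathcal L_Q)^{-1}\dot F_{\phi'}\big)
=\big(\dot F_\phi\big|\lambda(\lambda^2-\mathcal L_Q^2)^{-1}\dot F_{\phi'}\big). \tag{10}
$$

In the last step the part odd in $\mathcal L_Q$ drops out, because it reverses the parity under conjugation. Since $-\mathcal L_Q^2\geq0$, the operator $M_\lambda$ is symmetric and nonnegative.

We now have $T\chi_e\hat K=(N|(\lambda+M_\lambda)^{-1}N)$. The Schwarz inequality, which is saturated by $F_\phi=X$, gives

$$
\boxed{\;T\chi_e\,\hat K(\lambda)=\max_\phi\;\frac{(N|F_\phi)^2}{\lambda(F_\phi|F_\phi)+(F_\phi|M_\lambda F_\phi)}\;} \tag{11}
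$$

This identity holds for any Coulomb coupling, degeneracy, mass ratio and disorder. The dynamics enters only through $M_\lambda$. At fixed static correlations, anything that lowers $M_\lambda$ raises $\hat K$.

To use Eq. (11), put $c=T^2\chi_e\chi_h$ and restrict the Fourier transform $\phi_q$ to small wave vectors $q<q_0$. We assume that the plasma is paramagnetic, with spatially summable spin correlations. Then

$$
(N|F_\phi)=c\int_q\bar U_q\phi_q,\qquad (F_\phi|F_\phi)\le Cc\int_q|\phi_q|^2 , \tag{12}
$$

where $C$ is a constant and $\bar U_q$ is continuous at $q=0$. The first relation defines $\bar U_q$. In the second, the disconnected part of the four-spin average is a product of bounded susceptibilities. The connected part is at most a constant times $(\int_q|\phi_q|)^2\le(q_0^2/4\pi)\int_q|\phi_q|^2$.

The limit $\bar U=\langle NS^xJ\rangle/(cL^2)$ is an equilibrium quantity. At weak Coulomb coupling it equals $U_0=\int U\,d^2\rho$. In a nondegenerate plasma it equals $\int UG\,d^2\rho$, with $G$ the electron-hole pair correlation function. We take $\bar U\ne0$.

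The continuity equations for the two spin densities, with currents $\mathbf i_e$ and $\mathbf i_h$, give

$$
\dot F_\phi=\int d^2r\,d^2R\;\nabla\phi(\mathbf r-\mathbf R)\cdot\big[\mathbf i_e(\mathbf r)j(\mathbf R)-s^x(\mathbf r)\mathbf i_h(\mathbf R)\big].
$$

Equation (10) is therefore the Green-Kubo integral, in Mori's form, of the relative current of a spin pair. We define the pair diffusion constant $D$ as its long-wavelength, low-frequency bound. Precisely, $D$ is the smallest number such that for every $\epsilon>0$ there is a $q_0$ with

$$
(F_\phi|M_\lambda F_\phi)\le c\,(D+\epsilon)\int_q q^2|\phi_q|^2 \tag{13}
$$

for all $\phi_q$ supported in $q<q_0$ and all sufficiently small $\lambda$. We suppose that $D$ is finite.

Decrease $q_0$ until $|\bar U_q-\bar U|<\epsilon<|\bar U|$ for $q<q_0$, and choose $\phi_q=[C\lambda+(D+\epsilon)q^2]^{-1}$ in that disk. With

$$
\Lambda=\int_{q<q_0}\phi_q=\frac{\ln[1+(D+\epsilon)q_0^2/C\lambda]}{4\pi(D+\epsilon)},
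$$

the numerator of Eq. (11) is at least $c^2(|\bar U|-\epsilon)^2\Lambda^2$ and the denominator is at most $c\Lambda$. Thus $\hat K\ge T\chi_h(|\bar U|-\epsilon)^2\Lambda$. Letting $\lambda\to0$ and then $\epsilon\to0$, we obtain our main result:

$$
\boxed{\;\liminf_{\lambda\to0}\frac{\hat K(\lambda)}{\ln(1/\lambda)}\;\ge\;A,\qquad A=\frac{\bar U^2\,T\chi_h}{4\pi D}\;} \tag{14}
$$

If $\Gamma(\Omega)\le A'\ln(1/\Omega)$ held at all small fields, Eq. (8) would give $\hat K\le A'\ln(1/\lambda)+O(1)$. Equation (14) rules this out for every $A'<A$. A plasma with finite $D$ therefore has no finite zero-field golden-rule rate.

### C. EHSE in a strongly coupled classical plasma

For overdamped classical carriers the bound can be proved with the ordinary self-diffusion constants, without assuming Eq. (13).

Let carrier $a$ perform Brownian motion, with bare diffusion constant $D_a^0$, in the full Coulomb potential $V$. The finite well width makes the attraction bounded. We assume only that the Gibbs state is homogeneous, that $G$ is bounded, and that local averages around distant carriers factorize.

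The spins are now independent labels. Only terms with the same electron and the same hole survive in Eq. (5), so that

$$
K(t)=\sum_{\rm holes}\langle U(\boldsymbol\rho(t))\,U(\boldsymbol\rho(0))\rangle ,
$$

where $\boldsymbol\rho=\mathbf r-\mathbf R$ is the separation between a tagged electron and the hole. The Brownian generator is self-adjoint, and the Schwarz inequality gives

$$
\hat K(\lambda)=\max_f\frac{\langle\!\langle Uf\rangle\!\rangle^2}{\lambda\langle\!\langle f^2\rangle\!\rangle+\sum_aD_a^0\langle\!\langle|\nabla_af|^2\rangle\!\rangle}. \tag{15}
$$

Here $f$ may depend on all positions. The bracket is $\langle\!\langle X\rangle\!\rangle=n_h\int d^2\rho\,G(\rho)\langle X\rangle_\rho$, with the inner average taken at fixed $\boldsymbol\rho$.

Let $\mathbf u_e$ be a smooth vector function of the positions, relative to the electron, of the carriers within a distance $b$ of it. We take $\mathbf u_e$ and $\sum_a|\nabla_a\mathbf u_e|^2$ to be bounded, and define $\mathbf u_h$ likewise for the hole. The self-diffusion constant has the known variational form [18]

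$$
D_e=\inf_{\mathbf u_e}D_e[\mathbf u_e],\qquad D_e[\mathbf u_e]=\tfrac12\sum_aD_a^0\big\langle|\nabla_a(\mathbf r+\mathbf u_e)|^2\big\rangle , \tag{16}
$$

and similarly for $D_h$. As a trial function we take

$$
f=\phi(\rho)+\nabla\phi(\boldsymbol\rho)\cdot(\mathbf u_e-\mathbf u_h). \tag{17}
$$

The radial function $\phi$ is constant for $\rho<b'$, equals $\ln(\ell/\rho)$ for $2b'<\rho<\ell/2$, and vanishes for $\rho>\ell$. It is interpolated so that $|\nabla\phi|=O(\rho^{-1})$ and $|\nabla\nabla\phi|=O(\rho^{-2})$. The fixed length $b'$ exceeds both $2b$ and the range of $U$, and $\ell\propto\lambda^{-1/2}$.

Then $\langle\!\langle Uf\rangle\!\rangle=n_h\bar U\ln\ell+O(1)$ and $\lambda\langle\!\langle f^2\rangle\!\rangle=O(1)$. In the gradient term of Eq. (15), the parts containing $\nabla\nabla\phi$ fall off at least as $\rho^{-3}$ and contribute $O(1)$. What remains is

$$
\sum_aD_a^0\Big\langle\!\!\Big\langle\big|\nabla_a\big[\mathbf e\cdot(\mathbf r+\mathbf u_e-\mathbf R-\mathbf u_h)\big]\big|^2\,|\nabla\phi|^2\Big\rangle\!\!\Big\rangle ,
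$$

where $\mathbf e=\boldsymbol\rho/\rho$ is not differentiated.

Wherever $\nabla\phi\neq0$, the vectors $\mathbf r+\mathbf u_e$ and $\mathbf R+\mathbf u_h$ depend on disjoint sets of carriers, so there is no cross term. At large $\rho$ the averages factorize and $G\to1$. The angular integration then gives

$$
2\pi n_h\big(D_e[\mathbf u_e]+D_h[\mathbf u_h]+o(1)\big)\ln\ell .
$$

Inserting these estimates in Eq. (15) and then taking the infimum over $\mathbf u_e$ and $\mathbf u_h$, we find

$$
\liminf_{\lambda\to0}\frac{\hat K(\lambda)}{\ln(1/\lambda)}\ge\frac{n_h\bar U^2}{4\pi(D_e+D_h)} . \tag{18}
$$

This is Eq. (14) with $D=D_e+D_h$, at arbitrary Coulomb coupling. The term of Eq. (16) linear in $\mathbf u_e$ is $(D_e^0/T)\langle\mathbf u_e\cdot\nabla_{\mathbf r}V\rangle$. Coulomb forces therefore push $D_e$ below $D_e^0$ and raise the bound.

### D. EHSE with Coulomb collisions

We return to Fermi statistics and treat the Coulomb interaction at the level of Ref. [5], through the screened Born collision integral. To leading order in this interaction $\bar U=U_0$, and the electron and hole spin densities fluctuate independently. At small $q$ their correlation functions $C_\alpha$ ($\alpha=e,h$) contribute

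$$
K(t)=\frac1{T\chi_e}\int_qU_q^2\,C_e(\mathbf q,t)\,C_h(-\mathbf q,t). \tag{19}
$$

The collisions are retained in each factor, which the golden rule does not do.

Write the deviation of the two spin populations from the Fermi function as $\pm f_k(1-f_k)\psi_k$. The deviation of the collision partner cancels in the sum over its spin. The linearized equation is then $\dot\psi=-(I_\alpha+i\mathbf q\cdot\mathbf v_\alpha)\psi$, with

$$
f_k(1-f_k)(I_\alpha\psi)_k=\sum_{k'}W_{kk'}(\psi_k-\psi_{k'}), \tag{20}
$$

$$
W_{kk'}=2\pi V_{k-k'}^2\,f_{\alpha k}(1-f_{\alpha k'})\sum_{\beta p\sigma}f_{\beta p}(1-f_{\beta p'})\,
\delta(\varepsilon_{\alpha k}+\varepsilon_{\beta p}-\varepsilon_{\alpha k'}-\varepsilon_{\beta p'}).
$$

Here $\mathbf p'=\mathbf p+\mathbf k-\mathbf k'$, and $V_q$ is the screened potential. Detailed balance gives $W_{kk'}=W_{k'k}$. Impurities and phonons add further symmetric nonnegative terms.

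In the normalized scalar product with weight $f_k(1-f_k)$, the operator $I_\alpha$ is self-adjoint and annihilates constants. Moreover,

$$
C_\alpha=T\chi_\alpha\big\langle1,e^{-(I_\alpha+i\mathbf q\cdot\mathbf v_\alpha)t}1\big\rangle .
$$

We cut off $k$ and $k'$ far above the Fermi and thermal momenta. The velocities are then bounded, and $W_{kk'}$ has a positive lower bound. Since $\langle\psi,I_\alpha\psi\rangle$ is proportional to $\sum W_{kk'}|\psi_k-\psi_{k'}|^2$, there is a $\gamma>0$ such that $I_\alpha\ge\gamma$ on functions orthogonal to $1$.

On the product of the two momentum spaces put $I=I_e+I_h$. Let $v$ be the component of $\mathbf v_e-\mathbf v_h$ along $\mathbf q$, and let $\Pi$ project off the constants. Eliminating the nonconstant part as in Sec. III B gives, for $\mathrm{Re}\,\lambda\geq0$,

$$
\hat K(\lambda)=T\chi_h\int_q\frac{U_q^2}{\lambda+q^2D(q,\lambda)},\qquad
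D(q,\lambda)=\big\langle v,(\lambda+I+iq\,\Pi v\Pi)^{-1}v\big\rangle . \tag{21}
$$

The electron and hole parts of $v$ lie in orthogonal invariant subspaces of $I$. Hence

$$
D\equiv D(0,0)=D_e+D_h,\qquad D_\alpha=\langle v_\alpha^x,I_\alpha^{-1}v_\alpha^x\rangle . \tag{22}
$$

The resolvent in Eq. (21) has norm at most $1/\gamma$, so the resolvent identity gives

$$
|D(q,\lambda)-D|\le\langle v,v\rangle\,(|\lambda|+qv_{\max})/\gamma^2 .
$$

Choose $q_0$ and $|\lambda|$ so small that this is below $D/2$ for $q<q_0$. Using $|\lambda+Dq^2|\ge(|\lambda|+Dq^2)/\sqrt2$, we get

$$
\left|\frac1{\lambda+q^2D(q,\lambda)}-\frac1{\lambda+Dq^2}\right|
\le C_1\frac{q^2(|\lambda|+qv_{\max})}{(|\lambda|+Dq^2)^2}\le C_2+\frac{C_3}q , \tag{23}
$$

with constants independent of $\lambda$. The right side is integrable in two dimensions. By dominated convergence, the difference contributes a constant as $\lambda\to0$. So does $U_q^2-U_0^2=O(q^2)$.

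Wave vectors above $q_0$ give a contribution continuous at $\lambda=0$, because $\mathrm{Re}\,D(q,0)>0$. Far above the inverse mean free path, collisions drop out and the usual golden-rule integrand takes over. The only singular term is thus

$$
T\chi_hU_0^2\int_{q<q_0}\frac1{\lambda+Dq^2}=A\ln\Big(1+\frac{Dq_0^2}\lambda\Big),
$$

and therefore

$$
\hat K(\lambda)=\Gamma_0+A\ln\frac1{\lambda\tau}+o(1). \tag{24}
$$

Here $\tau$ is a collision time. The constant $\Gamma_0$ is real, since $\hat K$ is real for real $\lambda$, and it tends to $\Gamma_{\rm GR}$ for weak scattering. The coefficient in Eq. (14) is attained, so it cannot be improved.

For $|\hat K|\ll\Omega\ll\min(T,1/\tau)$, Eq. (7) now yields

$$
\boxed{\;\frac1{T_2}=\frac{\Gamma_0}2+\frac A2\ln\frac1{\Omega\tau},\qquad\omega_b=\Omega+\frac{\pi A}4\;} \tag{25}
$$

Adding any spin-conserving scattering increases $I_\alpha$, lowers $D$, and so increases $A$. When Coulomb collisions dominate, $A\propto U^2V^2$. This is the Coulomb contribution that the Markovian equations miss.

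The shift in Eq. (25) is blue and of order $U^2$. It exceeds the red shift of Sec. II C once $\Omega\gg\Gamma^2/A$. Eliminating $A$ gives a relation with no material parameters:

$$
\omega_b-g\mu_BB=-\frac\pi2\,\frac{d(1/T_2)}{d\ln B}. \tag{26}
$$

### E. EHSE in a disordered degenerate plasma

The effect is largest when both species are degenerate and impurity scattering dominates, with $T\tau\ll1$. We work to leading order in the Coulomb coupling and in the inverse conductance.

With independent spin fluctuations, the spectrum of $N$ is the convolution of the electron and hole spectra. For $\Omega\ll T$ the fluctuation-dissipation theorem gives

$$
\Gamma(\Omega)=\frac{U_0^2}{2T\chi_e}\int_q\int\frac{d\omega}{2\pi}\,
\frac{\chi_e''(q,\omega)\,\chi_h''(q,\omega')}{\sinh(\omega/2T)\sinh(\omega'/2T)},\qquad\omega'=\Omega-\omega . \tag{27}
$$

For free carriers $\chi''_\alpha\sim\chi_\alpha\omega/qv_{F\alpha}$. This gives the Pauli-blocked rate $\Gamma_{\rm GR}\sim U_0^2\chi_hT^2/v_{Fe}v_{Fh}$, up to a logarithm.

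Let $T$ instead be low enough that both species are diffusive at $q^2\sim T/D_e$ and $q^2\sim T/D_h$. Then

$$
\chi_\alpha''=\frac{\chi_\alpha D_\alpha q^2\omega}{D_\alpha^2q^4+\omega^2}.
$$

The $q$ integral follows from $\int_0^\infty x^2dx/[(x^2+a^2)(x^2+b^2)]=\pi/[2(a+b)]$, and leaves

$$
\Gamma(\Omega)=\frac{AD}2\int d\omega\,\frac{w(\omega)w(\omega')}{D_h|\omega|+D_e|\omega'|},\qquad
w(\omega)=\frac{\omega/2T}{\sinh(\omega/2T)} . \tag{28}
$$

Split the integral at $|\omega|=\omega_0$, with $\Omega\ll\omega_0\ll T$. In the inner part $w=1$. The intervals $(-\omega_0,0)$, $(0,\Omega)$ and $(\Omega,\omega_0)$ give, respectively,

$$
\frac1D\ln\frac{D\omega_0}{D_e\Omega},\qquad\frac{\ln(D_e/D_h)}{D_e-D_h},\qquad\frac1D\ln\frac{D\omega_0}{D_h\Omega}.
$$

In the outer part we set $\Omega=0$. The primitive of $x/\sinh^2x$ is $\ln\sinh x-x\coth x$, so this part equals $(2/D)[1+\ln(T/\omega_0)]$. The sum is independent of $\omega_0$, and with $\chi_h=m_h/\pi$ we obtain

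$$
\boxed{\;\frac1{T_2}=\frac{U_0^2m_hT}{8\pi^2D}\left[\ln\frac T\Omega+1+\ln\frac D{\sqrt{D_eD_h}}+\frac{D\,\ln(D_e/D_h)}{2(D_e-D_h)}\right]\;} \tag{29}
$$

Up to logarithms, this exceeds the golden-rule value by the large factor $1/T\tau$. It is linear in $T$ and proportional to the impurity density. The enhancement is the exchange analogue of the Altshuler-Aronov enhancement of electron-electron collisions in disordered metals [19].

## IV. CONCLUSION AND DISCUSSION

We have shown that the exchange dephasing of electron spins in a quantum well is not described by a constant rate. The kernel obeys the variational principle (11), and it diverges at least logarithmically whenever electron-hole spin pairs diffuse. Coulomb scattering sets the coefficient of the logarithm through the diffusion constants. The same coefficient gives a blue shift of the beats, and in a disordered degenerate plasma it changes the temperature law from $T^2$ to $T\ln(T/\Omega)$.

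The results do not all have the same status. Equation (11) is an identity for the kernel (5). Equation (14) requires only the static properties (12) and a finite $D$. We have not proved, for a general quantum Hamiltonian, that $D$ is finite, that it equals $D_e+D_h$, or that the bound is an equality. The bound with $D_e+D_h$ is proved at any coupling for the classical plasma of Sec. III C. Equality is derived at any degeneracy within the kinetic theory of Sec. III D. Some momentum relaxation is presumably needed for $D$ to remain finite, since flow modes make diffusion anomalous in a perfectly clean two-dimensional fluid [13].

To indicate the size of the effect, take nondegenerate carriers and contact exchange. Then $\Gamma_{\rm GR}=n_hU_0^2\mu/2$, with $\mu$ the reduced mass, and $A/\Gamma_{\rm GR}=\hbar/(2\pi\mu D)$. The masses of Ref. [5] give $\hbar/\mu\approx9\ \mathrm{cm^2/s}$. For an assumed $D=10\ \mathrm{cm^2/s}$, each decade of field changes the rate by about one third of $\Gamma_{\rm GR}$. This is only an order-of-magnitude estimate, because such a plasma is not weakly coupled.

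Our treatment is of second order in the exchange and linear in the polarization. It does not cover the fully polarized excitation simulated in Ref. [5], nor the very late times at which the decay may become subexponential [12]. We have also omitted the long-range spin-flip exchange used in Ref. [8].

Finally, the hole spin must outlive many collisions. A phenomenological lifetime $\tau_h$ replaces $\lambda$ by $\lambda+1/\tau_h$ in Eq. (24). The logarithm then saturates at $\Omega\tau_h\sim1$, and the shift becomes $(A/2)\arctan\Omega\tau_h$. Since we never used $n_e=n_h$, the results apply equally to $p$-doped wells. Those with long hole spin lifetimes are natural candidates for testing Eqs. (26) and (29).
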